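\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator*{\Ex}{\mathbb{E}}

\title{Exact $\Phi$-Equilibria in Polyhedral Games:\\
A Short Proof via Best Responses}
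\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{FP24} proved that an exact linear $\Phi$-equilibrium of a polyhedral
game can be computed in polynomial time. Their proof and its later extensions
run the Ellipsoid Against Hope algorithm over the players' deviations.

We give a simpler proof in which the deviations take no part in the
computation. We match the expected outer product of each player's utility
gradient and strategy with a sum of outer products coming from best responses.
Finding the match amounts to writing the origin as a convex combination of
oracle answers. A three-line perceptron iteration, which we analyze from first
principles and which needs no rounding, collects enough answers. One explicit
linear program then gives the equilibrium. We recover the full theorem,
including its support bound, without any of its computational assumptions on
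the sets of deviations.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A correlated equilibrium \citep{Aumann74} is a distribution of recommended
strategies that no player wants to disobey. The Ellipsoid Against Hope algorithm
\citep{PR08,JLB15} computes one exactly in many succinct games, provided that
each player has polynomially many pure strategies. That condition fails in
extensive-form games and in other games whose strategy sets are polytopes. For
general polytopes, even approximating a correlated equilibrium is PPAD-hard
\citep{FixedSets26}. A standard relaxation is the $\Phi$-equilibrium
\citep{GGM08}, in which player $p$ may only deviate by applying a map from a set
$\Phi_p$ to the recommendation.

\citet{FP24} showed that an exact $\Phi$-equilibrium can be found in polynomial
time when each $\Phi_p$ is a polytope of linear maps with a separation oracle.
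Their theorem covers extensive-form correlated equilibria, first computed by
\citet{HvS08}, and the linear-deviation correlated equilibria of \citet{FP23}.
Following \citet{HS89}, they set up a zero-sum game between a Correlator and a
Deviator. Much of the proof is spent on the Deviator's strategy set. One passes
to its conic hull, proves a Farkas lemma for it, runs the ellipsoid method on an
infeasible program inside it, compresses that program, and finally solves
another program with a constraint for each of its vertices.

A player who best-responds, however, gains nothing from any deviation, and we
know this without examining the deviations. This suggests a question.
\begin{quote}\itshape\centering
Can exact $\Phi$-equilibria be assembled from best responses,\\
with no search over $\Phi$?
\end{quote}
They can, and the resulting proof is short.

\subsection{Contributions}

We give a new proof of the main theorem of \citet[Theorem~4.5]{FP24}. It appears
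here, with fewer hypotheses, as Theorem~\ref{thm:main}. For a pure profile $s$,
let $R(s)$ list each player's matrix $(\text{gradient})(\text{strategy})^\top$.
Let $T$ range over lists of matrices $hb^\top$, where $h$ is any vector and $b$
is a best response to $h$. The proof has three steps.
\begin{enumerate}
\item If an average of the $R(s)$ equals an average of the $T$, then the weights
on the profiles form an equilibrium against all linear deviations
(Lemma~\ref{lem:certificate}).
\item Every closed halfspace through the origin contains a difference $R(s)-T$
of short encoding length, and we can find one (Lemma~\ref{lem:oracle}).
\item Given such an oracle, a simple iteration collects vectors whose convex hull
contains the origin (Theorem~\ref{thm:iteration}).
\end{enumerate}
The table shows what this saves.

\begin{center}\small
\begin{tabular}{@{}p{0.15\textwidth}p{0.43\textwidth}p{0.34\textwidth}@{}}
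\toprule
 & \citet{FP24} & This paper\\
\midrule
Access to $\Phi_p$ & Separation oracle and facet-complexity bound & None\\[3pt]
Main loop & Ellipsoid method on a conic hull, a replay argument, and two uses of
a generalized Farkas lemma & One unconstrained iteration, proved in full\\[3pt]
Oracle & Separate from $\Phi$, or find fixed points and purify & Find saddle
points, best-respond and purify\\[3pt]
Last step & Linear program with a constraint for each vertex of $\prod_p\Phi_p$
& Explicit linear program with one equation per dimension, plus one\\[3pt]
Game trees & Needs the description of all linear deviations from \citet{FP23}
& Needs only the sequence form\\
\bottomrule
\end{tabular}
\end{center}

We rely only on textbook linear programming, stated in
Section~\ref{sec:polytopes} and also used by the original proof. Optimization
from a separation oracle does rest on the ellipsoid method. The main proof needs
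it only for programs about a single player's strategy set, because that set is
given by such an oracle.

\subsection{Related work}

\paragraph{Relationship with later versions of the Ellipsoid Against Hope.}
\citet{DFFPS25} first removed the need for a separation oracle for $\Phi$. They
compute $\epsilon$-approximate linear correlated equilibria of convex games in
time polynomial in $\log(1/\epsilon)$. Their method extends the Ellipsoid Against
Hope with a \emph{semi-separation} oracle, which either finds a fixed point of a
candidate map or separates that map from $\Phi$. \citet{Frontier25,EVI25} carry
the framework to nonlinear deviations and to variational inequalities, and
\citet[Theorem~2.5]{DFZ26} give a compact general formulation. These proofs
retain the infeasible program over deviations and the extraction of a certificate
from the ellipsoid run. Their conclusions are approximate, so the exact theorem
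would also require purification and a bit-complexity argument.

\paragraph{Relationship with response-based approachability.}
The closest work to ours is that of \citet{AFFLS26}, who minimize linear swap
regret with the response-based approachability algorithm of \citet{BS15}. The
target set in Lemma~\ref{lem:certificate} and the saddle-point step in
Lemma~\ref{lem:oracle} come from that work. The same target set underlies the
profile swap regret of \citet{Profile25}. The learning algorithm of
\citet{AFFLS26} takes $\poly(1/\epsilon)$ rounds to reach error $\epsilon$. To
obtain an exact algorithm, we bound the encoding length of the responses
independently of the query and replace the averaging rule. Our passage to a pure
profile is the purification of \citet{JLB15}, combined with Carath\'eodory's
theorem as in \citet{FP24}.

\paragraph{Relationship with perceptron and rescaling algorithms.}
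The problem of Section~\ref{sec:iteration} is known to be solvable in polynomial
time, by the ellipsoid method \citep{GLS93} or by the methods of \citet{DVZ22}.
Our contribution there is a short direct proof. The update is that of the
second-order perceptron \citep{CCG05}, with each example scaled to a prescribed
small length in the current norm. Making perceptrons polynomial by rescaling is
an established idea \citep{DV08,DVZ20}, as is reading dual multipliers off a
weighted quadratic form \citep{BT85}.

\section{Preliminaries}

\subsection{Polytopes and linear programming}\label{sec:polytopes}

All polyhedra are rational and nonempty, and a polytope is a bounded polyhedron.
We write $\ip{\cdot}{\cdot}$ for the entrywise inner product and $\|\cdot\|$ for
the Euclidean norm. Encoding lengths are binary, as in \citet{GLS93}. In
particular, a nonzero number or vector of encoding length at most $L$ has norm
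between $2^{-L}$ and $2^L$.

A polyhedron has \emph{facet-complexity} at most $\varphi$ if it can be defined
by inequalities that each have encoding length at most $\varphi$. A
\emph{separation oracle} either confirms that a rational point lies in the
polyhedron or returns a separating hyperplane. Running times are
oracle-polynomial in the usual sense: they exclude the time spent inside the
given routines, whose answers have polynomial length.

Besides linear programming duality, we use two standard facts.

\begin{fact}[{\citealp[Lemma~6.2.4]{GLS93}}]\label{fact:size}
The vertices of a polytope in $\R^d$ of facet-complexity at most $\varphi$ have
encoding length at most $4d^2\varphi$. The convex hull of points in $\Q^d$ of
encoding length at most $L$ has facet-complexity at most $4d^2L$.
\end{fact}

\begin{fact}[{\citealp[Theorems~6.4.9 and~6.5.11]{GLS93}}]\label{fact:lp}
Let $\cP\subseteq\R^d$ be a polyhedron of facet-complexity at most $\varphi$,
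given by a separation oracle. One can optimize a given rational linear function
over $\cP$. If $\cP$ is a polytope, one can also write a given rational point of
$\cP$ as a convex combination of at most $d+1$ vertices, and hence find an
optimal vertex. The time is polynomial in $d$, $\varphi$ and the encoding length
of the given function or point.
\end{fact}

\subsection{Games and equilibria}

A \emph{polyhedral game} has players $p\in[n]$, strategy polytopes
$\cA_p\subset\R^{d_p}$, and utilities $u_p$ that are linear in each player's
strategy. The vertices of $\cA_p$ form the set $\Pi_p$ of \emph{pure strategies},
and $\Pi=\Pi_1\times\dots\times\Pi_n$ is the set of \emph{pure profiles}. For
$s\in\Pi$, let $g_p(s_{-p})$ be the gradient of $u_p$ in player $p$'s own
strategy, so that
\begin{equation}\label{eq:gradient}
u_p(x,s_{-p})=\ip{g_p(s_{-p})}{x}\qquad\text{for all }x\in\cA_p.
\end{equation}
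As in the proof of \citet{FP24}, a bound $\log u$ on the encoding length of the
utilities applies to the entries of these gradients. They therefore lie in the
cube $\cC_p=[-u,u]^{d_p}$. Appendix~\ref{app:payoffs} shows that a bound on the
payoffs $u_p(s)$ alone would also suffice.

\begin{definition}[$\Phi$-equilibrium]
Let $\Phi_p$ be a set of maps from $\cA_p$ to itself, for each $p$. A distribution
$\mu$ on $\Pi$ is a \emph{$\{\Phi_p\}$-equilibrium} if
\[
\Ex_{s\sim\mu}\bigl[u_p(\phi(s_p),s_{-p})-u_p(s)\bigr]\le0
\qquad\text{for all }p\in[n]\text{ and }\phi\in\Phi_p.
\]
\end{definition}

\section{A simple iteration for finding the origin in a convex hull}
\label{sec:iteration}

\subsection{Halfspace oracles}

\begin{definition}[Halfspace oracle]
A \emph{halfspace oracle of length $L$} takes any $y\in\Q^N$ and returns a vector
$v\in\Q^N$ of encoding length at most $L$ with $\ip{y}{v}\le0$. The integer $L$ is
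known in advance and does not depend on $y$.
\end{definition}

We want to collect answers whose convex hull contains the origin. The plan is to
build a positive combination of answers that has small norm but exponentially
large total weight. After normalization it is exponentially close to the origin,
which suffices because the answers have short encodings.

\subsection{The iteration}

\begin{algorithm}[ht]
\caption{Second-order perceptron with scaled answers}\label{alg:iteration}
\KwIn{A halfspace oracle of length $L$ in dimension $N$.}
\KwOut{The list of answers $v_1,v_2,\dots$}
Set $k=160N^3L$, $H=I$ and $z=0$\;
\For{$t=1,\dots,k^2$}{
  Query the oracle at $H^{-1}z$ to get $v_t$, and stop if $v_t=0$\;
  Set $a_t=w_tv_t$, with $w_t\in\{2^j:j\in\mathbb{Z}\}$ chosen so that
  $\frac1{8k}<a_t^\top H^{-1}a_t\le\frac1{2k}$\;
  Update $z\gets z+a_t$ and $H\gets H+a_ta_t^\top$\;
}
\end{algorithm}

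The weight $w_t$ in Algorithm~\ref{alg:iteration} exists because $H$ is positive
definite and doubling $w_t$ multiplies $a_t^\top H^{-1}a_t$ by four.

\begin{theorem}\label{thm:iteration}
Algorithm~\ref{alg:iteration} runs in $\poly(N,L)$ time in exact rational
arithmetic, and the convex hull $\cP$ of its answers contains the origin.
\end{theorem}

\begin{proof}
Throughout the run, $H\succeq I$, and $H^{-1}$ only decreases in the positive
semidefinite order. Round $t$ multiplies $\det H$ by $1+a_t^\top H^{-1}a_t$.

\emph{Running time.}
We always have $\lambda_{\max}(H)\le\det H\le(1+\frac1{2k})^{k^2}\le2^k$. Hence
$\frac1{8k}<\|a_t\|^2\le2^k$, and so $w_t=2^j$ with $|j|=O(k+L)$. Thus $H$ and $z$
are sums of polynomially many terms of polynomial encoding length, and each round
takes polynomial time.

\emph{A short positive combination.}
We may assume that no answer is zero. Since $a_t^\top H^{-1}z\le0$ in round $t$,
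\[
(z+a_t)^\top(H+a_ta_t^\top)^{-1}(z+a_t)
\le(z+a_t)^\top H^{-1}(z+a_t)
\le z^\top H^{-1}z+\frac1{2k}.
\]
From now on let $H$ and $z$ have their final values, and put $y=H^{-1}z$. Summing
over the $k^2$ rounds gives $\|y\|^2\le y^\top Hy=z^\top H^{-1}z\le k/2$. By
Cauchy--Schwarz,
\[
\ip{a_t}{y}^2\le(a_t^\top H^{-1}a_t)(z^\top H^{-1}z)
\le\frac1{2k}\cdot\frac k2=\frac14 .
\]
The equation $Hy=z$ can be rewritten as
\[
y=\sum_t\bigl(1-\ip{a_t}{y}\bigr)\,w_t\,v_t ,
\]
where the coefficient of $v_t$ is at least $w_t/2$. Dividing by the sum of the
coefficients gives a point $q\in\cP$ with $\|q\|^2\le2k/S^2$, where $S=\sum_tw_t$.

\emph{The total weight is large.}
Put $m=N^2L$. We have $\det H\ge(1+\frac1{8k})^{k^2}\ge2^{k/8}=2^{20mN}$, so
\[
2^{20m}\le\lambda_{\max}(H)\le1+\sum_t\|a_t\|^2\le1+2^{2m}S^2.
\]
Hence $S^2\ge2^{18m-1}$. As $4k\le640m^2<2^{10m}$, it follows that
$\|q\|<2^{-4m}$.

\emph{Exactness.}
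Suppose that $0\notin\cP$. By Fact~\ref{fact:size}, $\cP$ satisfies an inequality
$\ip{c}{x}\le\gamma$ of encoding length at most $4m$ with $\gamma<0$. Then
$\|q\|\ge|\gamma|/\|c\|\ge2^{-4m}$, a contradiction.
\end{proof}

Representing the origin itself may take $N+1$ answers. We can save one by moving
along a ray.

\begin{corollary}\label{cor:sparse}
Given also a nonzero $e\in\Q^N$, one can compute in polynomial time a convex
combination of at most $N$ answers that equals $\tau e$ for some $\tau\ge0$.
\end{corollary}

\begin{proof}
Find a vertex maximizing $\tau$ over the explicit polytope
\[
\Bigl\{(\lambda,\tau):\ \lambda\ge0,\ \ \sum_t\lambda_t=1,\ \
\sum_t\lambda_tv_t=\tau e\Bigr\}.
\]
The value $\tau=0$ is attainable by Theorem~\ref{thm:iteration}. There are $N+1$
equations and $\tau$ is a free variable, so at most $N$ of the $\lambda_t$ are
positive at a vertex.
\end{proof}

\section{Computing linear $\Phi$-equilibria from best responses}\label{sec:games}

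Let $N=\sum_pd_p^2$, and identify $\R^N$ with the tuples that have one
$d_p\times d_p$ matrix for each player. To a pure profile $s$ we attach the tuple
$R(s)$ with blocks
\[
R_p(s)=g_p(s_{-p})\,s_p^\top .
\]
We call $T\in\R^N$ a \emph{best-response tuple} if each block has the form
\[
T_p=hb^\top,\qquad\text{where $h\in\R^{d_p}$ and $b$ maximizes $\ip{h}{\cdot}$
over $\cA_p$.}
\]
The vector $h$ need not arise from any play of the opponents. We will repeatedly
use the identity $\ip{W}{hb^\top}=h^\top Wb$.

\begin{lemma}\label{lem:certificate}
Suppose that $\Ex_{s\sim\mu}R(s)$ is a nonnegative combination of best-response
tuples. Then $\mu$ is a $\{\Phi_p\}$-equilibrium for all sets $\Phi_p$ of linear
maps from $\cA_p$ to itself.
\end{lemma}

\begin{proof}
Let $B$ be a matrix with $B\cA_p\subseteq\cA_p$. By \eqref{eq:gradient}, player
$p$'s expected gain from applying $B$ is $\ip{B-I}{\Ex_{s\sim\mu}R_p(s)}$. This
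is a nonnegative combination of terms
$\ip{B-I}{hb^\top}=\ip{h}{Bb}-\ip{h}{b}$. Each is at most zero, because
$Bb\in\cA_p$ and $b$ is a best response to $h$.
\end{proof}

This is the only place where deviations enter the proof. It remains to build a
halfspace oracle, for which we use the same access to the game as \citet{FP24}.

\begin{assumption}[Polynomial utility gradient property]\label{ass:gradient}
For a product distribution $\sigma$ on $\Pi$, the expected gradients
$\bar g_p(\sigma)=\Ex_{s\sim\sigma}g_p(s_{-p})$ can be computed in time
polynomial in the encoding lengths of $\sigma$ and of the game.
\end{assumption}

\begin{lemma}[Halfspace oracle for games]\label{lem:oracle}
Suppose that each $\cA_p$ has a separation oracle and facet-complexity at most
$\psi$, that the utilities have encoding length at most $\log u$, and that
Assumption~\ref{ass:gradient} holds. Given any $W\in\Q^N$, one can compute in
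polynomial time a pure profile $s$ and a best-response tuple $T$ with
\[
\ip{W}{R(s)-T}\le0 .
\]
The encoding length of $R(s)-T$ is at most a fixed polynomial in $N$, $\log u$
and $\psi$, whatever $W$ is.
\end{lemma}

\begin{proof}
\emph{Saddle points.}
For each $p$, the minimax theorem for the bilinear form $h^\top W_px$ on
$\cC_p\times\cA_p$ says that
\begin{align*}
&\min\{\alpha:\ x\in\cA_p,\ \ g^\top W_px\le\alpha
  \text{ for all vertices $g$ of $\cC_p$}\}\\
={}&\max\{\alpha:\ h\in\cC_p,\ \ h^\top W_pb\ge\alpha
  \text{ for all }b\in\Pi_p\}.
\end{align*}
Both programs have polynomial facet-complexity by Fact~\ref{fact:size}. A violated
vertex constraint can be found by linear optimization over $\cC_p$ or $\cA_p$. So
Fact~\ref{fact:lp} gives optimal solutions $x_p$ and $h_p$, and these satisfy
\begin{equation}\label{eq:saddle}
g^\top W_px_p\le h_p^\top W_pb\qquad\text{for all }g\in\cC_p,\ b\in\Pi_p.
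\end{equation}

\emph{The tuple $T$.}
Compute a best response $b_p\in\Pi_p$ to $h_p$. The encoding length of $h_p$
depends on $W$, so we replace $h_p$ by a vertex of the polytope
\[
\cQ_p=\{h\in\cC_p:\ \ip{h}{b-b_p}\le0\text{ for all }b\in\Pi_p\}.
\]
This polytope consists of the vectors in $\cC_p$ to which $b_p$ is a best response,
so it contains $h_p$. It has facet-complexity $\poly(N,\log u,\psi)$, and we can
separate over it by optimizing over $\cA_p$. Compute a vertex $\hat h_p$ of $\cQ_p$
maximizing $h^\top W_pb_p$, and put $T_p=\hat h_pb_p^\top$. Then $T$ is a
best-response tuple, and \eqref{eq:saddle} gives
\begin{equation}\label{eq:dominate}
g^\top W_px_p\le h_p^\top W_pb_p\le\ip{W_p}{T_p}\qquad\text{for all }g\in\cC_p.
\end{equation}

\emph{The profile $s$.}
Write each $x_p$ as the mean of a distribution $\sigma_p$ on at most $d_p+1$ pure
strategies, and let $\sigma$ be the product of the $\sigma_p$. Since
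$\bar g_p(\sigma)\in\cC_p$, independence and \eqref{eq:dominate} give
\[
\Ex_{s\sim\sigma}\ip{W}{R(s)}
=\sum_p\bar g_p(\sigma)^\top W_p\Ex_{s\sim\sigma}[s_p]\le\ip{W}{T}.
\]
The equality holds for every product distribution, so
Assumption~\ref{ass:gradient} lets us evaluate the left side for any of them. For
$p=1,\dots,n$ in turn, replace $\sigma_p$ by the point of its support that makes
the left side smallest. A minimum is at most an average, so the left side never
increases. We end at a pure profile $s$ with $\ip{W}{R(s)}\le\ip{W}{T}$.

Finally, $R_p(s)-T_p$ is formed from $g_p(s_{-p})$, two vertices of $\cA_p$ and one
vertex of $\cQ_p$. Fact~\ref{fact:size} bounds its encoding length as claimed.
\end{proof}

\begin{theorem}\label{thm:main}
Consider an $n$-player polyhedral game with strategy sets
$\cA_p\subset\R^{d_p}$, and let $N=\sum_pd_p^2$. Suppose that
\begin{itemize}
\item each $\cA_p$ has a polynomial-time separation oracle and facet-complexity
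at most $\psi$,
\item the game satisfies Assumption~\ref{ass:gradient},
\item the utilities have encoding length at most $\log u$.
\end{itemize}
Then a deterministic algorithm using $\poly(N,\log u,\psi)$ time and oracle calls
finds a rational distribution $\mu$ on at most $N$ pure profiles. This
distribution is an exact $\{\Phi_p\}$-equilibrium for every choice of sets
$\Phi_p$ of linear maps from $\cA_p$ to itself.
\end{theorem}

\begin{proof}
For each player, compute a pure best response $b$ to each signed unit vector $h$.
If every such $b$ is zero, then every $\cA_p$ is $\{0\}$ and the only profile is an
equilibrium. Otherwise some $hb^\top$ is nonzero. Padding it with zero blocks gives
a nonzero best-response tuple $e$.

By Lemma~\ref{lem:oracle}, the map $W\mapsto R(s)-T$ is a halfspace oracle of
length $\poly(N,\log u,\psi)$. Corollary~\ref{cor:sparse} gives convex weights
$\lambda_t$ on at most $N$ answers $R(s^{(t)})-T^{(t)}$, and a number $\tau\ge0$,
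such that
\[
\sum_t\lambda_tR(s^{(t)})=\sum_t\lambda_tT^{(t)}+\tau e .
\]
Let $\mu$ draw $s^{(t)}$ with probability $\lambda_t$, and apply
Lemma~\ref{lem:certificate}.
\end{proof}

Theorem~4.5 of \citet{FP24} is the special case in which each $\Phi_p$ is a
polytope with a separation oracle and facet-complexity at most $\psi$. Both of its
applications follow directly.

\begin{corollary}[Normal-form and extensive-form games]
The following can be computed exactly in polynomial time:
\begin{enumerate}
\item a correlated equilibrium of a succinct normal-form game that has polynomial
type and the polynomial expectation property of \citet{PR08};
\item a linear-deviation correlated equilibrium of an extensive-form game with
perfect recall.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, the $\cA_p$ are simplices of polynomial total dimension. Every
map from actions to actions extends to a linear map of the simplex into itself.
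Each entry of $\bar g_p(\sigma)$ is an expected payoff under a product
distribution, so Assumption~\ref{ass:gradient} holds.

In the second case, let $\cA_p$ be the sequence-form polytope, which has an
explicit description of polynomial size \citep{vS96}. Expected gradients are sums
over the leaves of the tree. By definition, the deviations are all the linear maps
from $\cA_p$ to itself.
\end{proof}

\section{Discussion and Future Work}

The proof replaces the incentive constraints by one linear identity, which
certifies all of them at once. We have aimed at a short argument and make no claim
of a better running time. Two questions remain.
\begin{itemize}
\item The number of rounds in Algorithm~\ref{alg:iteration} is quadratic in $L$,
whereas cutting-plane methods achieve linear dependence. Is there an equally short
proof of a linear bound?
\item Lemma~\ref{lem:certificate} extends to deviations that are linear in a vector
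of features of the strategy. The saddle-point step then ranges over the convex hull
of the feature vectors, a difficulty also noted by \citet{AFFLS26}. Can that step be
replaced so as to give a similarly short proof for the deviations of
\citet{Frontier25}?
\end{itemize}

\begin{thebibliography}{99}

\bibitem[Anagnostides et~al.(2026a)]{FixedSets26}
I.~Anagnostides, C.~Daskalakis, G.~Farina, N.~Golowich, T.~Sandholm, and
B.~H. Zhang. Fixed sets and the hardness of computing correlated equilibria.
arXiv:2610.28141, 2026.

\bibitem[Anagnostides et~al.(2026b)]{AFFLS26}
I.~Anagnostides, G.~Farina, M.~Fishelson, H.~Luo, and J.~Schneider.
Swap regret minimization through response-based approachability.
arXiv:2602.06264, 2026.

\bibitem[Arunachaleswaran et~al.(2025)]{Profile25}
E.~R. Arunachaleswaran, N.~Collina, Y.~Mansour, M.~Mohri, J.~Schneider, and
B.~Sivan. Swap regret and correlated equilibria beyond normal-form games.
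arXiv:2502.20229, 2025.

\bibitem[Aumann(1974)]{Aumann74}
R.~J. Aumann. Subjectivity and correlation in randomized strategies.
\emph{Journal of Mathematical Economics} 1(1):67--96, 1974.

\bibitem[Bernstein and Shimkin(2015)]{BS15}
A.~Bernstein and N.~Shimkin. Response-based approachability with applications to
generalized no-regret problems. \emph{Journal of Machine Learning Research} 16,
2015.

\bibitem[Burrell and Todd(1985)]{BT85}
B.~P. Burrell and M.~J. Todd. The ellipsoid method generates dual variables.
\emph{Mathematics of Operations Research} 10(4), 1985.

\bibitem[Cesa-Bianchi et~al.(2005)]{CCG05}
N.~Cesa-Bianchi, A.~Conconi, and C.~Gentile. A second-order perceptron algorithm.
\emph{SIAM Journal on Computing} 34(3), 2005.

\bibitem[Dadush et~al.(2020)]{DVZ20}
D.~Dadush, L.~A. V\'egh, and G.~Zambelli. Rescaling algorithms for conic
feasibility. \emph{Mathematics of Operations Research} 45(2), 2020.
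arXiv:1611.06427.

\bibitem[Dadush et~al.(2022)]{DVZ22}
D.~Dadush, L.~A. V\'egh, and G.~Zambelli. On finding exact solutions of linear
programs in the oracle model. In \emph{SODA}, 2022. Full version:
arXiv:2606.11820.

\bibitem[Daskalakis et~al.(2025)]{DFFPS25}
C.~Daskalakis, G.~Farina, M.~Fishelson, C.~Pipis, and J.~Schneider.
Efficient learning and computation of linear correlated equilibrium in general
convex games. In \emph{STOC}, 2025. arXiv:2412.20291.

\bibitem[Daskalakis et~al.(2026)]{DFZ26}
C.~Daskalakis, G.~Farina, and B.~H. Zhang. Polynomial-time computation of
$\ell_p$-contraction fixed points for even $p$. arXiv:2607.23863, 2026.

\bibitem[Dunagan and Vempala(2008)]{DV08}
J.~Dunagan and S.~Vempala. A simple polynomial-time rescaling algorithm for
solving linear programs. \emph{Mathematical Programming} 114(1), 2008.

\bibitem[Farina and Pipis(2023)]{FP23}
G.~Farina and C.~Pipis. Polynomial-time linear-swap regret minimization in
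imperfect-information sequential games. In \emph{NeurIPS}, 2023.

\bibitem[Farina and Pipis(2024)]{FP24}
G.~Farina and C.~Pipis. Polynomial-time computation of exact $\Phi$-equilibria in
polyhedral games. arXiv:2402.16316, February 2024.

\bibitem[Gordon et~al.(2008)]{GGM08}
G.~J. Gordon, A.~Greenwald, and C.~Marks. No-regret learning in convex games.
In \emph{ICML}, 2008.

\bibitem[Gr\"otschel et~al.(1993)]{GLS93}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and
Combinatorial Optimization}. Springer, second edition, 1993.

\bibitem[Hart and Schmeidler(1989)]{HS89}
S.~Hart and D.~Schmeidler. Existence of correlated equilibria.
\emph{Mathematics of Operations Research} 14(1):18--25, 1989.

\bibitem[Huang and von Stengel(2008)]{HvS08}
W.~Huang and B.~von Stengel. Computing an extensive-form correlated equilibrium
in polynomial time. In \emph{WINE}, 2008.

\bibitem[Jiang and Leyton-Brown(2015)]{JLB15}
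A.~X. Jiang and K.~Leyton-Brown. Polynomial-time computation of exact correlated
equilibrium in compact games. \emph{Games and Economic Behavior} 91:347--359, 2015.

\bibitem[Papadimitriou and Roughgarden(2008)]{PR08}
C.~H. Papadimitriou and T.~Roughgarden. Computing correlated equilibria in
multi-player games. \emph{Journal of the ACM} 55(3), 2008.

\bibitem[von Stengel(1996)]{vS96}
B.~von Stengel. Efficient computation of behavior strategies.
\emph{Games and Economic Behavior} 14(2):220--246, 1996.

\bibitem[Zhang et~al.(2025a)]{Frontier25}
B.~H. Zhang, I.~Anagnostides, E.~Tewolde, R.~E. Berker, G.~Farina, V.~Conitzer,
and T.~Sandholm. Learning and computation of $\Phi$-equilibria at the frontier of
tractability. arXiv:2502.18582, 2025.

\bibitem[Zhang et~al.(2025b)]{EVI25}
B.~H. Zhang, I.~Anagnostides, E.~Tewolde, R.~E. Berker, G.~Farina, V.~Conitzer,
and T.~Sandholm. Expected variational inequalities. arXiv:2502.18605, 2025.

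\end{thebibliography}

\appendix

\section{Supplementary proofs}

The proof of Theorem~\ref{thm:main} does not depend on this appendix.

\subsection{When only the payoffs are bounded}\label{app:payoffs}

Suppose that $\log u$ bounds only the encoding lengths of the payoffs $u_p(s)$,
$s\in\Pi$. First find vertices of $\cA_p$ that form a basis of its linear span. To
extend a partial list, maximize and minimize over $\cA_p$ each vector in a basis of
the list's orthogonal complement. This either finds a vertex outside the span of
the list or shows that there is none.

Let $D$ have these vertices as columns, and replace each gradient $g$ by its
projection $D(D^\top D)^{-1}D^\top g$, or by zero if $\cA_p=\{0\}$. This preserves
\eqref{eq:gradient} and Assumption~\ref{ass:gradient}. At a pure profile, the
entries of $D^\top g_p(s_{-p})$ are payoffs of pure profiles. The new gradients
therefore have encoding length $\poly(N,\log u,\psi)$, and Section~\ref{sec:games}
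applies with this bound in place of $\log u$.

\subsection{Bilinear games with a good-enough-response oracle}

The iteration also proves the general tool of \citet[Theorem~3.1]{FP24}. As in
their proof, we normalize one coordinate of the minimizing player's strategies to
equal $1$. We count this coordinate in $N$.\footnote{Without the normalization,
$N+1$ responses can be necessary. Take $\cX=\cY=[-1,1]$, the payoff $xy$, and an
oracle that answers only $\pm1$.}

\begin{theorem}
Consider the payoff $x^\top Ay$ on polytopes $\cX$ and $\cY\subset\R^N$. Suppose
that $\cY$ has a separation oracle and facet-complexity at most $\varphi$, and
that $y_1=1$ on $\cY$. Suppose that for each rational $y\in\cY$ an oracle returns
$x\in\cX$ and $c=A^\top x$, where $\ip{c}{y}\ge0$ and $c$ has encoding length at
most $\varphi$. Then, with $\poly(N,\varphi)$ time and oracle calls, one can find a
mixture $x^*$ of at most $N$ responses such that $(x^*)^\top Ay\ge0$ for all
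$y\in\cY$.
\end{theorem}

\begin{proof}
Let $M=2^\varphi$ and
$\cK=\{r\in[-M,M]^N:\ip{r}{y}\ge0\text{ for all }y\in\cY\}$. For any $w\in\Q^N$,
linear programming duality gives
\[
\min_{r\in\cK}\ip{w}{r}=-M\min_{y\in\R_+\cY}\|w-y\|_1 .
\]
Both $\cK$ and $\R_+\cY$ have facet-complexity $\poly(N,\varphi)$. We separate over
$\cK$ by optimizing over $\cY$. We separate over $\R_+\cY$ by checking the valid
inequalities $|y_i|\le2^{4N^2\varphi}y_1$ and then, if $y\ne0$, testing $y/y_1$
against $\cY$. So Fact~\ref{fact:lp} gives an optimal vertex $r$ on the left and an
optimal $y$ on the right.

Let $c$ be the response to $y/y_1$, or to any point of $\cY$ if $y=0$. Then
\[
\ip{w}{c}\ge\ip{w-y}{c}\ge-M\|w-y\|_1=\ip{w}{r}.
\]
Thus $w\mapsto r-c$ is a halfspace oracle of length $\poly(N,\varphi)$. Apply
Corollary~\ref{cor:sparse} with $e=(-1,0,\dots,0)$, and let
$x^*=\sum_t\lambda_tx^{(t)}$ be the resulting mixture of responses. For every
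$y\in\cY$,
\[
(x^*)^\top Ay=\sum_t\lambda_t\ip{r^{(t)}}{y}+\tau\ge0. \qedhere
\]
\end{proof}

\end{document}
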